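\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{mydef}{Definition}
\newtheorem{exa}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Rlin}{R_{\mathrm{lin}}}
\newcommand{\Rker}{R_{\mathrm{ker}}}
\newcommand{\Rproj}{R_{\mathrm{proj}}}
\newcommand{\Lnew}{\Lambda_{\mathrm{new}}}
\newcommand{\Ltrain}{\Lambda_{\mathrm{train}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Minimax optimality of kernel methods: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The linear representer theorem is tied to Hilbertian regularizers, whereas prior knowledge is often a bound on some other norm. We characterize the norms for which a kernel method nevertheless attains the minimax risk up to a constant factor. For prediction at new inputs, this happens for every input distribution, sample size and noise level if and only if the norm has type~2. For prediction at the training inputs, it happens for every design if and only if the finite-dimensional linear images of the unit ball have bounded outer volume ratio. The bounds on the risk of kernel methods do not depend on the dimension. They imply conjectures of Javanmard and Zhang and of Neykov on the optimality of projection estimators.
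\end{abstract}

\section{Introduction}

Kernel methods rest on the representer theorem \cite{Kimeldorf71, Scholkopf01}: when the regularizer is a nondecreasing function of a Hilbert norm, a solution can be found in the span of the representers of the data. Many natural hypotheses on an unknown function are not Hilbertian, for instance bounds on its derivatives in $L_p$, or on its coefficients in $\ell_1$. One can still use a kernel method in such a case, at the possible cost of a larger error. In this paper, we determine when this cost is only a constant factor.

Let $\W \neq \{0\}$ be a separable real Banach space, and suppose that the unknown $w$ belongs to its unit ball $\B$. We observe
\begin{equation}\label{E01}
y = Lw + \sigma \xi, \qquad Lw = (L_1 w, \ldots, L_\ell w),
\end{equation}
where the $L_i$ are bounded linear functionals, $\sigma > 0$, and $\xi$ is a standard Gaussian vector. The operator $L$ is determined by an observed \emph{design}, which may be random. In that case the design is independent of $\xi$, its law does not depend on $w$, each $Lw$ is measurable, and $\|L\|$ is bounded by a constant. The goal is to estimate $Sw$, where $S$ is a bounded operator from $\W$ to a Hilbert space $\mathcal{H}$. We refer to these data as a \emph{problem}.

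We write $|\cdot|$ for Hilbert and Euclidean norms, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $c, C$ for positive universal constants. The \emph{risk} of an estimator $\hat{s}$, a measurable function of the design and of $y$, is
\[
\sup_{w \in \B} \E\, |\hat{s} - Sw|^2 .
\]
The \emph{minimax risk} $R$ is its infimum over all estimators. The following cases are of particular interest.

\begin{exa}[Prediction at new inputs]\label{EX1}
Let $(\mathcal{X},P)$ be a probability space, and let $(L_x)_{x \in \mathcal{X}}$ be a bounded family of functionals such that $w(x) = L_x w$ is measurable for every $w$. The design consists of $\ell$ independent inputs $x_i$ with law $P$, and $y_i = w(x_i)+\sigma\xi_i$. The operator $S$ sends $w$ to the function $w(\cdot) \in L_2(P)$, so that the error is the usual generalization error.
\end{exa}

\begin{exa}[Prediction at the training inputs]\label{EX2}
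Here $L$ is deterministic and $S = L$. Equivalently, one estimates the mean of a Gaussian vector, knowing that it lies in the convex set $L\B$.
\end{exa}

\begin{exa}[Covariate shift and inverse problems]
In Example \ref{EX1}, the error may instead be measured in $L_2(P')$ for a test distribution $P' \neq P$. Likewise, the $L_i$ may be samples of a convolution or of a tomographic transform of $w$, while $Sw$ is the function itself or one of its derivatives.
\end{exa}

It will be enough to use kernels of finite rank. Given $v_1,\ldots,v_n \in \W$, let $V:\R^n \to \W$ map the $j$-th basis vector $e_j$ to $v_j$, and put $K = VV^* = \sum_j v_j \otimes v_j$. In Example \ref{EX1}, this is the kernel $K(x,x') = \sum_j v_j(x)v_j(x')$. Its Hilbert space $\mathcal{H}_K$ is the range of $V$, with the norm $\|w\|_K = \min\{|a| : Va = w\}$. \emph{Kernel ridge regression} minimizes $\sigma^{-2}|y-Lw|^2+\|w\|_K^2$ over $\mathcal{H}_K$. The solution is a linear combination of the representers $KL_i$:
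\begin{equation}\label{E02}
\hat{w}_K = \sum_{i=1}^{\ell} c_i\, K L_i, \qquad (c_i) = (LKL^*+\sigma^2 I)^{-1} y .
\end{equation}
Let $\Rker$ be the infimum over $K$ of the risk of $S\hat{w}_K$. Like the estimators with which it competes, the kernel may depend on the problem. It is fixed before any data are drawn.

\begin{mydef}\label{DEF1}
We denote by $\Lnew(\W)$ the least $\Lambda \in [1,+\infty]$ such that $\Rker \leq \Lambda R$ for all the problems of Example \ref{EX1}. The constant $\Ltrain(\W)$ is defined in the same way from the problems of Example \ref{EX2}.
\end{mydef}

The regularizers that admit a linear representer theorem were characterized in \cite{Argyriou09} under differentiability, and in \cite{Dinuzzo12} under lower semicontinuity. See \cite{Yu13, Argyriou14, Schlegel18} for further extensions. These results describe when a given variational problem is a kernel method. Definition \ref{DEF1} asks whether any other method can do substantially better. As in \cite{Dinuzzo12}, all bounded linear functionals are admitted as measurements.

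Since (\ref{E02}) is linear in $y$, the question belongs to the theory of linear minimax estimation. Linear estimators are nearly minimax over ellipsoids \cite{Pinsker80}, also for random designs \cite{Pathak23}. Donoho, Liu and MacGibbon \cite{Donoho90} proved the same for direct observations of orthosymmetric quadratically convex sets, and showed that it fails for $\ell_p$ bodies with $p<2$. Optimality up to logarithmic factors is known for symmetric polytopes \cite{Javanmard12}, and for indirect observations of ellitopes and spectratopes \cite{Juditsky18a, Juditsky18b}. Javanmard and Zhang \cite[Conjecture 7.1]{Javanmard12} conjectured that their bound for projection estimators extends to the sets $\{\theta: \|A\theta\|_p \leq 1\}$ with $p \geq 2$. The closest work is that of Neykov \cite{Neykov25}, who studied bodies of type 2. He conjectured that, in Example \ref{EX2}, projection estimators are minimax up to a polynomial in the type 2 constant. For noiseless data, the near optimality of linear methods under type 2 follows from Maurey's extension theorem \cite{Maurey74}, to which \cite{Milman86} gives a partial converse.

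Here we obtain conditions that are both sufficient and necessary. We show that $\Lnew(\W)$ is finite if and only if $\W$ has type 2. In finite dimension, it equals the square of the type 2 constant up to logarithmic factors. We then show that $\Ltrain(\W)$ is polynomially equivalent to a volume ratio, uniformly in the dimension. Both conjectures above follow. We begin with a formula for $\Rker$.

\section{A characterization of the risk of kernel methods}

Let $\Rlin$ be the infimum of the risks of the \emph{linear estimators} $\hat{s} = Ay$, where $A:\R^\ell \to \mathcal{H}$ may depend on the design. Consider the convex set of kernels
\[
\mathcal{K} = \Big\{ \sum_{j=1}^n v_j \otimes v_j : n \geq 1, \ \sum_{j=1}^n \|v_j\|^2 \leq 1 \Big\},
\]
and, for $K = VV^*$, the quantity
\begin{equation}\label{E03}
\Phi(K) = \E \tr\Big[ SV \big(I+\sigma^{-2}(LV)^*LV\big)^{-1} (SV)^* \Big].
\end{equation}
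This is the Bayes risk of the centered Gaussian prior with covariance $K$. The next theorem is a version of a classical duality, used for particular sets $\B$ in \cite{Pinsker80, Juditsky18a, Pathak23}.

\begin{thm}\label{THM1}
For every problem, $\Rker = \Rlin = \sup_{K \in \mathcal{K}} \Phi(K)$.
\end{thm}

\begin{proof}
Let $\mathcal{A}$ be the Hilbert space of design-dependent operators $A$ with $\|A\|_{\mathcal{A}}^2 = \E\|A\|_{\HS}^2 < \infty$. It contains every linear estimator of finite risk. For $K = VV^*$, put
\[
F(A,K) = \E\|(S-AL)V\|_{\HS}^2+\sigma^2\|A\|_{\mathcal{A}}^2 .
\]
This function is affine in $K$, and convex and continuous in $A$. By the decomposition into bias and variance, the risk of $A$ is $r(A) = \sup_{K \in \mathcal{K}} F(A,K)$.

Let $A_K = SKL^*(LKL^*+\sigma^2I)^{-1}$, so that $A_K y = S\hat{w}_K$. Completing the square gives
\begin{equation}\label{E04}
F(A_K,K) = \Phi(K), \qquad F(A,K) \geq \Phi(K)+\sigma^2\|A-A_K\|_{\mathcal{A}}^2 .
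\end{equation}
In particular, $\Rker \geq \Rlin \geq \Phi_*$, where $\Phi_* = \sup_{\mathcal{K}}\Phi$.

For $K \in \mathcal{K}$ we have $\sigma^2\|A_K\|_{\mathcal{A}}^2 \leq \Phi(K) \leq F(0,K) \leq \|S\|^2$. Hence all these $A_K$ lie in one weakly compact ball of $\mathcal{A}$. The minimax theorem \cite{Fan53}, applied on this ball, yields $A_*$ with $r(A_*) = \Phi_*$. Choose $K_n \in \mathcal{K}$ with $\Phi(K_n) \to \Phi_*$. By (\ref{E04}),
\[
\sigma^2\|A_*-A_{K_n}\|_{\mathcal{A}}^2 \leq \Phi_*-\Phi(K_n) \to 0 .
\]
Since $\|L\|$ is bounded, $\sqrt{r}$ is Lipschitz on $\mathcal{A}$. Therefore $r(A_{K_n}) \to \Phi_*$, and $\Rker \leq \Phi_*$.
\end{proof}

\section{New inputs: a necessary and sufficient condition}

In this section, we characterize the spaces with finite $\Lnew$. The letter $g$ denotes a standard Gaussian vector.

\begin{mydef}
The \emph{type 2 constant} $T(\W)$ is the least $T \in [1,+\infty]$ such that
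\[
\E\Big\|\sum_{j=1}^n g_j v_j\Big\|^2 \leq T^2 \sum_{j=1}^n \|v_j\|^2
\]
for all $n$ and all $v_1,\ldots,v_n \in \W$. The space has \emph{type 2} if $T(\W) < \infty$.
\end{mydef}

Random signs in place of the $g_j$ give the same class of spaces, with a constant that is no smaller. For a bounded operator $U:\W \to \R^n$, let
\[
\omega(U) = \E \sup_{w \in \B}\, \langle g, Uw\rangle .
\]
We use two known results, both presented in \cite{Pisier89}.

\begin{itemize}
\item[(a)] \emph{Pisier's $K$-convexity theorem} \cite{Pisier82}, in dual form. Suppose that, for some $N$, no operator $J:\ell_1^N \to \W$ satisfies $\|a\|_1 \leq \|Ja\| \leq 2\|a\|_1$ for all $a$. Then there is $\kappa<\infty$ such that every $V:\R^n \to \W$ admits $U:\W \to \R^n$ with
\[
\omega(U) \leq \kappa, \qquad \tr(UV) \geq (\E\|Vg\|^2)^{1/2}.
\]
If $\dim \W = d$, one can take $\kappa \leq C\log(2d)$.

\item[(b)] \emph{The inequality of Pajor and Tomczak-Jaegermann} \cite{Pajor86}. For every $U:\W \to \R^n$ and $j \geq 1$, there is a closed subspace of $\W$ of codimension less than $j$ on which $U$ has norm at most $C\omega(U)/\sqrt{j}$.
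\end{itemize}

\begin{thm}\label{THM2}
The constant $\Lnew(\W)$ is finite if and only if $\W$ has type 2. More precisely:
\begin{enumerate}
\item If $\W$ has type 2, then $\Rker \leq 1152\, T(\W)^2 R$ for every problem of the form (\ref{E01}), with any $S$.
\item Conversely, if $\Lnew(\W) < \infty$, then $\W$ has type 2.
\item If $\dim \W = d < \infty$, then $\Lnew(\W) \geq c\, T(\W)^2/\log^4(2d)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $T = T(\W)$. For the first part we use a Gaussian prior, as in \cite{Pinsker80, Juditsky18a}. It is enough for this prior to lie in $\B$ with a fixed probability.

Take $K = VV^* \in \mathcal{K}$, with $\sum_j\|Ve_j\|^2 \leq 1$. Put $\tau^2 = 24T^2$, and let $W = Vg/\tau$ be independent of the design and of the noise. By Markov's inequality, $\Pr(W \notin \B) \leq 1/24$. Given the design and $y = LW+\sigma\xi$, the vector $SW$ is Gaussian, and its covariance has trace
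\[
\varphi = \tr\Big[ SV \big(\tau^2 I+\sigma^{-2}(LV)^*LV\big)^{-1} (SV)^* \Big].
\]
This depends on the design only. Since $\tau \geq 1$, we have $\E\varphi \geq \Phi(K)/\tau^2$.

A Gaussian vector $Z$ with mean $\mu$ and covariance $\Sigma$ satisfies
\[
\operatorname{Var}|Z|^2 = 2\tr\Sigma^2+4\langle\Sigma\mu,\mu\rangle \leq 2(\E|Z|^2)^2 .
\]
By the Paley--Zygmund inequality, $|Z|^2 \geq \frac12\E|Z|^2 \geq \frac12\tr\Sigma$ with probability at least $1/12$. Apply this to $Z = SW-\hat{s}$, conditionally on the design and on $y$, where $\hat{s}$ is any estimator. Conditionally on the design alone, the events $|\hat{s}-SW|^2 \geq \varphi/2$ and $W \in \B$ then occur together with probability at least $1/12-1/24$. Thus the risk of $\hat{s}$ is at least
\[
\E\big[\,|\hat{s}-SW|^2\, \mathbf{1}_{\{W \in \B\}}\big] \geq \frac{\E\varphi}{48} \geq \frac{\Phi(K)}{1152\,T^2}.
\]
The first part follows from Theorem \ref{THM1}.

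Now assume that $\Lambda = \Lnew(\W)$ is finite. For deterministic operators $L:\W \to \R^k$ and $S:\W \to \R^N$, write $R(L,S)$ and $\Rlin(L,S)$ for the risks at noise level $\sigma=1$. Explicitly,
\begin{equation}\label{E05}
\Rlin(L,S) = \inf_A \big( \|S-AL\|^2+\|A\|_{\HS}^2 \big).
\end{equation}

\medskip\noindent\emph{Step 1: reduction to deterministic designs.} We claim that
\begin{equation}\label{E06}
\Rlin(L,S) \leq 4\Lambda\, R(L,S).
\end{equation}
For each $\ell \geq 2$, construct a problem as in Example \ref{EX1}, with sample size $\ell$ and $\sigma^2 = \ell/(2k)$. Let $\varepsilon = \ell^{-2}$. The input space has $k$ \emph{frequent} points, each of mass $(1-\varepsilon)/k$, carrying the functionals $L_i$. It also has $N$ \emph{rare} points, each of mass $\varepsilon/N$, carrying the coordinates of $S$ multiplied by $q = \ell\sqrt{N/\varepsilon}$. If the predictions at the rare points form the vector $q\hat{s}$, these points contribute $\ell^2|\hat{s}-Sw|^2$ to the squared error in $L_2(P)$.

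Let $G$ be the event that no rare point is drawn, and that each frequent point $i$ is drawn $n_i$ times, with $\ell/(2k) \leq n_i \leq 2\ell/k$. Then $\Pr(G) \to 1$ as $\ell \to \infty$. On $G$, the average label at the point $i$ has mean $L_iw$ and variance $\sigma^2/n_i \in [1/4,1]$.

We first bound the minimax risk $R^{(\ell)}$ of this problem. On $G$, add independent Gaussian noise to the averages so that their variances equal one, apply an estimator $\hat{s}$ for $(L,S)$, and predict $q\hat{s}$ at the rare points. Predict zero at the frequent points, and everywhere if $G$ fails. Averaging over the added noise does not increase the risk. Therefore
\[
R^{(\ell)} \leq \ell^2\big(R(L,S)+\Pr(G^c)\|S\|^2\big)+\|L\|^2 .
\]

Next, take a linear estimator of finite risk. Write its predictions at the rare points as $q\sum_t a_t y_t$, where the $a_t \in \R^N$ depend on the design. On $G$, let $A$ be the matrix whose $i$-th column is $A_i = \sum_{t: x_t = i}a_t$. Given the design, $\sum_t a_ty_t$ has mean $ALw$ and total variance
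\[
\sigma^2\sum_t|a_t|^2 \geq \sum_i \frac{\sigma^2}{n_i}|A_i|^2 \geq \frac14\|A\|_{\HS}^2 .
\]
Put $\bar{A} = \E[A \mid G]$. By Jensen's inequality, the risk of this estimator is at least
\[
\ell^2\Pr(G)\Big(\|S-\bar{A}L\|^2+\frac14\|\bar{A}\|_{\HS}^2\Big) \geq \frac{\ell^2}{4}\Pr(G)\,\Rlin(L,S).
\]
By the definition of $\Lambda$, the last expression is at most $\Lambda R^{(\ell)}$. Dividing by $\ell^2$ and letting $\ell \to \infty$ proves (\ref{E06}).

\medskip\noindent\emph{Step 2: a trace inequality.} Let $V:\R^n \to \W$ satisfy $\sum_j\|Ve_j\|^2 \leq 1$. Then
\begin{equation}\label{E07}
\|QV\|_{\HS} \leq \|Q\| \quad \text{for every operator $Q$ from $\W$ to a Hilbert space.}
\end{equation}
We claim that, for every $U:\W \to \R^n$,
\begin{equation}\label{E08}
\tr(UV) \leq 8\Lambda\,\omega(U).
\end{equation}
We may assume $UV \neq 0$. Let $s_i$ be its nonzero singular values, so that $\tr(UV) \leq \sum_i s_i$. Composing $U$ and $V$ with orthogonal matrices and deleting coordinates preserves (\ref{E07}) and does not increase $\omega(U)$. We may therefore suppose that $UV = D^2$, where $D = \diag(\sqrt{s_i})$. Consider the problem with
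\[
L = D^{-2}U, \qquad S = D^{-1}U .
\]
Since $LV = I$ and $SV = D$, (\ref{E05}) and (\ref{E07}) give
\[
\Rlin(L,S) \geq \inf_A\big(\|D-A\|_{\HS}^2+\|A\|_{\HS}^2\big) = \frac12\sum_i s_i .
\]
On the other hand, $Dy = Sw+D\xi$. Let $\hat{s}$ be the Euclidean projection of $Dy$ onto the closure of $S\B$. For $w \in \B$, the optimality condition for the projection yields
\[
|\hat{s}-Sw|^2 \leq \langle D\xi, \hat{s}-Sw\rangle \leq \sup_{w' \in \B}\langle \xi, Uw'\rangle-\langle\xi,Uw\rangle ,
\]
because $DS = U$. Hence $R(L,S) \leq \omega(U)$, and (\ref{E08}) follows from (\ref{E06}).

\medskip\noindent\emph{Step 3: vanishing noise.} Let $L$ and $S$ be as in Step 1, and let $\rho$ be the norm of the restriction of $S$ to $\ker L$. We claim that
\begin{equation}\label{E09}
\inf_A\|S-AL\| \leq 4\sqrt{\Lambda}\,\rho .
\end{equation}
Let $A_0$ be a linear right inverse of $L$ on its range. Since $h-A_0Lh \in \ker L$, there is a constant $b$ such that $|Sh| \leq \rho\|h\|+b|Lh|$ for all $h \in \W$. Given $y = tLw+\xi$ with $t>0$, let $\hat{w}$ be the first element of a fixed dense sequence in $\B$ for which $|y-tL\hat{w}|$ is within $1$ of its infimum over $\B$. Then $t|L(\hat{w}-w)| \leq 2|\xi|+1$, so that
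\[
|S\hat{w}-Sw| \leq 2\rho+b(2|\xi|+1)/t .
\]
Thus $\limsup_{t \to \infty}R(tL,S) \leq 4\rho^2$. Since $\Rlin(tL,S) \geq \inf_A\|S-AL\|^2$ for every $t$, (\ref{E06}) implies (\ref{E09}).

\medskip\noindent\emph{Step 4: the hypothesis of (a) holds.} We use the classical fact that the Rademacher functions span a badly complemented subspace of $L_1$. Identify $\ell_1^{2^n}$ with $L_1(\{-1,1\}^n)$, for the uniform probability, and let $\epsilon_1,\ldots,\epsilon_n$ be the coordinate functions. Suppose that an operator $J$ from this space to $\W$ satisfies $\|f\|_1 \leq \|Jf\| \leq 2\|f\|_1$. Let $E$ be the span of the $J\epsilon_i$. Khintchine's inequality gives $\|\sum_i a_iJ\epsilon_i\| \geq |a|/\sqrt{2}$.

Choose finitely many functionals $\gamma$ of norm one such that $\|u\| \leq 2\max_\gamma|\gamma(u)|$ on $E$, and let $Z$ be the intersection of their kernels. Then $\|u\| \leq 2\|u+z\|$ for $u \in E$ and $z \in Z$. As $Z$ is closed and has finite codimension, there is a bounded finite rank operator $L$ with kernel $E \oplus Z$. There is also a bounded $S:\W \to \R^n$ that vanishes on $Z$ and satisfies $SJ\epsilon_i = e_i$. For this pair, $\rho \leq 2\sqrt{2} < 3$. By (\ref{E09}), some $Q = S-AL$ has $\|Q\| \leq 12\sqrt{\Lambda}$, and $QJ\epsilon_i = e_i$.

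Write $QJf = \E[f\psi]$, where $\psi:\{-1,1\}^n \to \R^n$. Pointwise, $|\psi| \leq \|QJ\| \leq 24\sqrt{\Lambda}$. Hence
\[
n = \E\sum_i\epsilon_i\psi_i \leq 24\sqrt{\Lambda n},
\]
so no such $J$ exists for $n > 576\Lambda$.

We can now apply (a). Together with (\ref{E08}), it gives $(\E\|Vg\|^2)^{1/2} \leq 8\kappa\Lambda$ whenever $\sum_j\|Ve_j\|^2 \leq 1$. Thus $T \leq 8\kappa\Lambda$, which proves the second part.

\medskip
Finally, let $\dim\W = d$. By the definition of $T$ and by (a), there are $V$ satisfying (\ref{E07}) and $U$ such that $\omega(U) \leq C\log(2d)$ and $\tr(UV) \geq T/2$. At most $d$ of the singular values $s_1 \geq s_2 \geq \cdots$ of $UV$ are nonzero. Hence, for some $m \leq d$,
\[
m s_m \geq \frac{T}{2(1+\log d)} .
\]
Apply (b) with $j = \lceil m/2\rceil$, and let $L$ have the resulting subspace as its kernel. For every $A$, the matrix $ALV$ has rank less than $j$. Therefore
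\[
\|U-AL\| \geq \|UV-ALV\|_{\HS} \geq \Big(\sum_{i \geq j}s_i^2\Big)^{1/2} \geq \sqrt{m/2}\; s_m .
\]
Inequality (\ref{E09}), with $S = U$ and $\rho \leq C\omega(U)/\sqrt{j}$, now gives $ms_m \leq C\sqrt{\Lambda}\log(2d)$. This proves the third part.
\end{proof}

The first part of Theorem \ref{THM2} makes no regularity assumption on the input distribution, and it holds at every sample size. The following examples illustrate the two directions.

\begin{itemize}
\item Subspaces of $L_p$ with $2 \leq p < \infty$ have $T \leq \sqrt{p}$. These include the Sobolev spaces with norm $(\sum_{|\alpha| \leq s}\|\partial^\alpha w\|_p^p)^{1/p}$. Whenever point evaluations are uniformly bounded on such a space, $\Rker \leq 1152\,p\,R$ for all training and test distributions. The factor does not depend on the domain, on its dimension, or on $s$. The Schatten classes with $2 \leq p < \infty$ also have type 2 \cite{Tomczak74}.

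\item The spaces $\ell_p$ with $1 \leq p<2$, the trace class, $c_0$ and $C[0,1]$ do not have type 2. For each of them, the advantage of nonlinear estimators over all kernel ridge estimators is unbounded. For $\ell_p^d$ with $1 \leq p \leq 2$, the constant $T$ has order $d^{1/p-1/2}$, so that $\Lnew(\ell_p^d)$ is $d^{2/p-1}$ up to logarithmic factors.
\end{itemize}

\section{Training inputs: a necessary and sufficient condition}

We now turn to Example \ref{EX2}. Let $\Theta \subset \R^\ell$ be the closure of $L\B$. Projecting an estimator onto $\Theta$ does not increase its error, and makes its mean squared error continuous in the parameter. Hence $R$ is the minimax risk for estimating $\theta \in \Theta$ from $y = \theta+\sigma\xi$.

The simplest linear estimators are the orthogonal projections of $y$ onto subspaces $F \subset \R^\ell$. The best of them has risk
\[
\Rproj = \min_F\Big(\max_{\theta \in \Theta}\dist(\theta,F)^2+\sigma^2\dim F\Big),
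\]
and
\begin{equation}\label{E10}
\Rker = \Rlin \leq \Rproj \leq 4\Rlin .
\end{equation}
To see the last inequality, take a matrix $A$, and let $F$ be spanned by the right singular vectors of $I-A$ with singular values at most $1/2$. Then $\dist(\theta,F) \leq 2|\theta-A\theta|$. Also $|At| \geq |t|/2$ for $t \in F$, so that $\dim F \leq 4\|A\|_{\HS}^2$.

\begin{mydef}
The \emph{outer volume ratio} of a symmetric convex body $D \subset \R^m$ is $(\vol\mathcal{E}/\vol D)^{1/m}$, where $\mathcal{E}$ is the ellipsoid of least volume containing $D$. We denote by $v(\W)$ the supremum of the outer volume ratios of the closures of $U\B$, over all $m \geq 1$ and all bounded surjective $U:\W \to \R^m$.
\end{mydef}

Let $B$ denote the Euclidean unit ball of $\R^m$. We use two further known results.

\begin{itemize}
\item[(c)] \emph{John's theorem} \cite{John48}. If the ellipsoid of least volume containing $D$ is $NB$, with $N$ symmetric and positive definite, then some finitely supported probability measure on $D$ has second moment matrix $N^2/m$.

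\item[(d)] \emph{Pisier's regular ellipsoids} \cite[Chapter 7]{Pisier89}. For every $\alpha > 1/2$ there is a constant $C_\alpha$ with the following property. Every symmetric convex body in $\R^m$ has an invertible linear image $\Theta$ that is covered by $2^j$ translates of $C_\alpha(m/j)^\alpha B$ for each $1 \leq j \leq m$, while $B$ is covered by $2^m$ translates of $C_\alpha\Theta$.
\end{itemize}

Volumes were used to bound the minimax risk in \cite{Javanmard12}, and their relation to widths and global covering numbers is studied in \cite{Pajor89}. The difficulty pointed out in \cite{Neykov25} is that the minimax risk depends on the size of $\Theta$ inside small balls. We deal with it by choosing the subspace through a penalized version of Auerbach's maximal volume argument.

\begin{thm}\label{THM3}
The constant $\Ltrain(\W)$ is finite if and only if $v(\W)$ is finite. More precisely:
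\begin{enumerate}
\item If $v(\W)<\infty$, then $\Rker \leq \Rproj \leq 2400\, v(\W)^2 R$ for every problem of Example \ref{EX2}.
\item Conversely, for every $\delta \in (0,1/2]$ there is a constant $C(\delta)$, independent of $\W$, such that $v(\W) \leq C(\delta)\,\Ltrain(\W)^{1+\delta}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $v = v(\W)$. Choose $m \in \{0,\ldots,\ell\}$ and $\theta_1,\ldots,\theta_m \in \Theta$ that maximize
\[
\frac{\sqrt{\det\big(\langle\theta_i,\theta_j\rangle\big)_{i,j \leq m}}}{\sigma^m\sqrt{m!}},
\]
where the value for $m = 0$ is one. The chosen vectors are linearly independent. Let $F$ be their span, and put $r = \sigma\sqrt{m}$. Neither adding nor removing a vector increases the ratio, so
\begin{equation}\label{E11}
\dist(\theta,F) \leq \sigma\sqrt{m+1} \quad (\theta \in \Theta), \qquad
\dist\big(\theta_i,\operatorname{span}\{\theta_j : j \neq i\}\big) \geq r .
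\end{equation}

Suppose first that $m = 0$, and let $\theta$ be a point of largest norm in $\Theta$. Then $\Rproj \leq |\theta|^2 \leq \sigma^2$. Under the uniform prior on $\{\theta,-\theta\}$ with $\theta \neq 0$, every test of the sign errs with probability at least $\Pr(g_1 > 1) > 1/7$. Hence $R \geq |\theta|^2/7$, which suffices.

From now on, $m \geq 1$. By (\ref{E11}),
\begin{equation}\label{E12}
\Rproj \leq \sigma^2(2m+1) \leq 3r^2 .
\end{equation}
Identify $F$ isometrically with $\R^m$, and let $\Pi$ be the orthogonal projection onto $F$. Put $D = \Pi\Theta$, and write the ellipsoid of least volume containing $D$ as $\mathcal{E} = M^{-1}B$, with $M$ symmetric and positive definite. By definition, $\vol\mathcal{E} \leq v^m\vol D$.

Let $Y$ be the matrix with columns $\theta_i$. These columns lie in $\mathcal{E}$, so $\|MY\|_{\HS}^2 \leq m$. By (\ref{E11}), the rows of $Y^{-1}$ have norm at most $1/r$. Consequently,
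\[
\tr M \leq \|MY\|_{\HS}\|Y^{-1}\|_{\HS} \leq m/r ,
\]
and the inequality between arithmetic and geometric means gives $\det(I+rM) \leq 2^m$. Comparing support functions shows that $\mathcal{E}+rB \subset \sqrt{2}\,(M^{-1}+rI)B$. Therefore
\[
\vol(D+rB) \leq 2^{m/2}\det(I+rM)\vol\mathcal{E} \leq (3v)^m\vol D .
\]
The function $z \mapsto \vol(D \cap (z+rB))$ vanishes outside $D+rB$, and its integral over $F$ is $\vol D \cdot \vol(rB)$. Thus, for some $z \in F$, the set $D_0 = D \cap (z+rB)$ satisfies
\begin{equation}\label{E13}
(\vol D_0)^{1/m} \geq \frac{r}{3v}(\vol B)^{1/m} \geq \frac{2\sigma}{3v}.
\end{equation}
The last inequality holds because $B$ contains a cube of side $2/\sqrt{m}$.

We now define a prior. Draw $t$ uniformly from $D_0$, and let $\theta$ be the point of least norm in $\Theta$ with $\Pi\theta = t$. By (\ref{E11}), $|\theta-z|^2 \leq 3\sigma^2m$. The mutual information between $t$ and $y$ is at most the average Kullback--Leibler divergence of $\mathcal{N}(\theta,\sigma^2I)$ from $\mathcal{N}(z,\sigma^2I)$, hence at most $3m/2$. Let $h$ denote differential entropy, and let $\hat{\theta}$ be any estimator. Conditioning reduces entropy, and Gaussian laws maximize it for a given second moment. It follows that
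\[
\log\vol D_0-\frac{3m}{2} \leq h(t \mid y) \leq h(t-\Pi\hat{\theta}) \leq \frac{m}{2}\log\Big(\frac{2\pi e}{m}\,\E|\hat{\theta}-\theta|^2\Big).
\]
Together with (\ref{E13}), this gives
\[
R \geq \frac{m}{2\pi e^4}\Big(\frac{2\sigma}{3v}\Big)^2 = \frac{2r^2}{9\pi e^4v^2}.
\]
The first part follows from (\ref{E10}) and (\ref{E12}), since $27\pi e^4/2 < 2400$.

\medskip
For the second part, assume that $\Lambda = \Ltrain(\W)$ is finite, and put $\alpha = 1/2+\delta \leq 1$. The outer volume ratio is invariant under invertible linear maps. It is therefore enough to bound it for $\Theta$, the closure of $L\B$, when $L:\W \to \R^m$ is surjective and $\Theta$ has the properties in (d). In particular,
\begin{equation}\label{E14}
\vol B \leq (2C_\alpha)^m\vol\Theta .
\end{equation}

Fix $1 \leq j \leq m$, and put $\varepsilon_j = C_\alpha(m/j)^\alpha$. Cover $\Theta$ by $2^j$ balls of radius $\varepsilon_j$. Let $\hat{\theta}$ be a center closest to $y$, and $\theta_0$ a center closest to $\theta$. Expanding $|y-\hat{\theta}|^2 \leq |y-\theta_0|^2$ gives
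\[
|\hat{\theta}-\theta|^2 \leq \varepsilon_j^2+2\sigma\zeta\big(|\hat{\theta}-\theta|+\varepsilon_j\big),
\]
where $\zeta$ is the maximum of $|\langle\xi,\theta'-\theta_0\rangle|/|\theta'-\theta_0|$ over the centers $\theta' \neq \theta_0$. Thus $|\hat{\theta}-\theta| \leq \varepsilon_j+2\sigma\zeta$. Since $\E\zeta^2 \leq Cj$, the choice $\sigma^2 = \varepsilon_j^2/j$ gives $R \leq C_0\varepsilon_j^2$, for a universal $C_0 \geq 1$. By (\ref{E10}), $\Rproj \leq b\varepsilon_j^2$ at this noise level, where $b = 4C_0\Lambda$. Hence $\Theta$ lies within distance $\sqrt{b}\,\varepsilon_j$ of a subspace of dimension at most $bj$.

Let $d_k$ be the minimum of $\max_{\theta \in \Theta}\dist(\theta,F)$ over subspaces with $\dim F \leq k$. We claim that
\begin{equation}\label{E15}
d_k \leq \beta\,\frac{m}{k+1} \quad (0 \leq k < m), \qquad \beta = 4C_\alpha b^{1+\delta}.
\end{equation}
For $k \geq b$, this follows by taking $j = \lfloor k/b\rfloor \geq (k+1)/(4b)$. For $k < b$, note that every segment $[-\theta,\theta]$ in $\Theta$ is covered by two balls of radius $\varepsilon_1$. So $d_k \leq 2C_\alpha m^\alpha$, and (\ref{E15}) follows from $k+1 \leq 2b$.

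It remains to pass from widths to volumes. Let $\nu_1 \geq \cdots \geq \nu_m$ be the semi-axes of the ellipsoid of least volume containing $\Theta$. Averaging $\dist(\theta,F)^2$ with respect to the measure in (c) gives $d_k^2 \geq m^{-1}\sum_{i>k}\nu_i^2$. With $k = \lfloor i/2\rfloor$, (\ref{E15}) then yields $\nu_i \leq \beta(2m/i)^{3/2}$. Since $m^m/m! \leq e^m$, the geometric mean of the $\nu_i$ is at most $(2e)^{3/2}\beta$. By (\ref{E14}), the outer volume ratio of $\Theta$ is at most $2C_\alpha(2e)^{3/2}\beta$, which has the required form.
\end{proof}

Volume ratios are well understood in Banach space theory, so the condition of Theorem \ref{THM3} can be checked in many cases.

\begin{itemize}
\item It is classical that $v(\W) \leq T(\W)$. Indeed, let $D$ be the closure of $U\B$, placed so that its ellipsoid of least volume is $B$. The norm $\|\cdot\|_D$ with unit ball $D$ is a quotient norm, so its type 2 constant is at most $T = T(\W)$. By (c), a standard Gaussian vector can be written as $\sum_j g_ju_j$ with $\sum_j\|u_j\|_D^2 \leq m$. Hence $\E\|u\|_D^2 \leq T^2$ for $u$ uniform on the sphere, and $\vol D/\vol B = \E\|u\|_D^{-m} \geq T^{-m}$. Therefore, for every symmetric convex body $\Theta$ whose norm has type 2 constant $T$, and for every $\sigma$,
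\[
\Rproj \leq 2400\, T^2 R .
\]
This proves the conjecture of Neykov \cite{Neykov25}.

\item Let $\Theta = \{\theta : \|A\theta\|_p \leq 1\}$, where $A$ is an injective matrix with $N$ rows and $2 \leq p \leq \infty$. Subspaces of $\ell_p^N$ have $T^2 \leq C\min\{p,\log(2N)\}$, so that
\[
\Rproj \leq C\min\{p,\log(2N)\}\, R .
\]
This proves the logarithmic bound conjectured by Javanmard and Zhang \cite{Javanmard12}, and removes the logarithm when $p$ is fixed and finite.

\item The polar of $U\B$ is the unit ball of a subspace of $\W^*$. By the Santal\'o inequality and its reverse \cite{Bourgain87}, $v(\W)$ is therefore equivalent to the supremum of the usual volume ratios of the finite-dimensional subspaces of $\W^*$. This supremum is bounded in terms of the cotype 2 constant of $\W^*$ \cite{Bourgain87}, and it is finite exactly when $\W^*$ has \emph{weak cotype 2} \cite{Milman86}. The dual norm has cotype 2, with a universal constant, for the orthosymmetric quadratically convex bodies of \cite{Donoho90} and for the operator norm on matrices \cite{Tomczak74}. Thus the theorem of \cite{Donoho90} extends, with a larger constant, from direct observations to all fixed designs. In particular, $\Ltrain(c_0)$ is finite, although $\Lnew(c_0)$ is infinite.
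\end{itemize}

\section{Conclusions}

We have characterized the norm constraints under which kernel ridge regression is always minimax up to a constant. The condition is type 2 for prediction at new inputs, and weak cotype 2 of the dual space for prediction at the training inputs. Under the respective condition, neither a non-Hilbertian regularizer nor a representation learned from the labels can improve the worst-case risk by more than a constant factor. When it fails, the possible improvement is unbounded. The necessity statements use arbitrary linear measurements, so weaker conditions may suffice for a restricted family of inputs. The kernel depends on the law of the design and on the noise level, and we have not addressed the cost of computing it.

\end{document}
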